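\documentclass{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\def\so{\mathfrak{so}}
\def\g{\mathfrak{g}}
\def\E{\mathcal{E}}
\def\Real{\mathbb{R}}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\def\grad{\operatorname{grad}}
\def\pr{\operatorname{pr}}

\title{Conformally $k$-symmetric and Ricci $k$-symmetric Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lorentzian manifolds whose Weyl tensor satisfies $\nabla^kW=0$ are classified for all $k$ and in all dimensions. Apart from conformally flat and locally symmetric spaces, they are locally plane waves whose profile has polynomial trace-free part, or products of polynomial plane waves with Riemannian symmetric spaces. The local structure of the solutions of $\nabla^k\Ric=0$ is found as well. On a compact manifold, each equation implies the corresponding equation of first order.
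\end{abstract}

\section{Introduction}

Local symmetry of a pseudo-Riemannian manifold $(M,g)$ can be weakened in two ways. One may raise the order of the derivative, or one may impose the condition only on a part of the curvature tensor $R$. Doing both leads to the equations
$$\nabla^kW=0\qquad\text{and}\qquad\nabla^k\Ric=0$$
for the Weyl and Ricci tensors. Following J.~M.~M.~Senovilla \cite[Sect.~2.4]{Sen}, we call their solutions \emph{conformally $k$-symmetric} and \emph{Ricci $k$-symmetric}. For Riemannian metrics both equations reduce to the case $k=1$ \cite{Tanno}, and $\nabla W=0$ forces $W=0$ or $\nabla R=0$ \cite{DR77}. These statements fail for Lorentzian metrics.

The case $k=1$ is well understood. A.~Derdzinski and W.~Roter \cite{DR09} found the local form of the metrics with $\nabla W=0$ that are neither conformally flat nor locally symmetric. C.~Boubel and L.~B\'erard-Bergery \cite{BB} described the metrics with $\nabla\Ric=0$. For $k\geq2$, the published Lorentzian classifications concern the stronger equation $\nabla^kR=0$. After the work of Senovilla \cite{S en}, it was solved for $k=2$ in \cite{AG,BSS} and for $k=3$ by A.~S.~Galaev \cite{Gal}. We know of no classification for either of the two weaker equations, for any $k\geq 2$. This paper treats both, for all $k$.

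\begin{Th}\label{ThW}
Let $(M,g)$ be a connected Lorentzian manifold of dimension $n+2\geq4$, and let $k\geq1$. Then $\nabla^kW=0$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] $W=0$.
\item[(b)] $\nabla R=0$.
\item[(c)] Around each point there are coordinates in which
$$g=2dvdu+\sum_{i=1}^n(dx^i)^2+\Big(f(u)\sum_{i=1}^n(x^i)^2+\sum_{l=0}^{k-1}u^lA_{lij}x^ix^j\Big)(du)^2,$$
where $f$ is a smooth function and the $(A_{lij})$ are constant trace-free symmetric matrices.
\item[(d)] Around each point $g$ is the product of a nonflat locally symmetric Riemannian metric and a metric
$$2dvdu+\sum_{i=1}^m(dx^i)^2+\Big(\sum_{l=0}^{k-1}u^lH_{lij}x^ix^j\Big)(du)^2,\qquad m\geq0,$$
where the $(H_{lij})$ are constant symmetric matrices.
\end{itemize}
\end{Th}

\begin{Th}\label{ThRic}
A connected Lorentzian manifold satisfies $\nabla^k\Ric=0$ if and only if either $\nabla\Ric=0$, or it is locally a product of Riemannian Einstein manifolds (possibly none) and a Lorentzian manifold that has a parallel null vector field $\grad u$ and Ricci tensor $\kappa(u)(du)^2$, where $\kappa$ is a polynomial of degree at most $k-1$.
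\end{Th}

Every polynomial $\kappa$ occurs: take $2dvdu+h+H(du)^2$, where $h$ is a Ricci-flat Riemannian metric, $\partial_vH=0$ and $\Delta_hH=-2\kappa(u)$. Unlike the metrics (c) and (d), these are in general not plane waves.

The first step towards both results is the following statement.

\begin{Th}\label{ThNull}
Let $\Psi$ be the Weyl or the Ricci tensor of a simply connected Lorentzian manifold. If $\nabla^k\Psi=0$ and $\nabla\Psi\neq0$, then the manifold has a nonzero parallel null vector field.
\end{Th}

For compact manifolds the Riemannian conclusion is restored.

\begin{Th}\label{ThComp}
On a compact Lorentzian manifold, $\nabla^kW=0$ implies $\nabla W=0$, and $\nabla^k\Ric=0$ implies $\nabla\Ric=0$.
\end{Th}

One cannot go further. In every dimension at least five there are compact Lorentzian manifolds with $\nabla W=0$, $W\neq0$ and $\nabla R\neq0$ \cite{DT}.

We start from the idea of \cite{AG,Gal}: the last nonzero derivative of the curvature is parallel, so the holonomy algebra annihilates it, and this determines its form. Here a part of the curvature is not controlled by the equation, and the order is arbitrary. So instead of listing the invariant tensors, we apply the idea to all tensor fields that have a vanishing derivative, by induction on the order (Lemma~\ref{LemInv}). The homothety argument in Section~\ref{secNull} is due to Tanno \cite{Tanno}. For $k=2$, its use to produce parallel null vector fields goes back to \cite{Sen}.

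\section{Holonomy algebras and curvature tensors}

Manifolds are smooth and connected. Let $V=T_xM$. We identify $\Lambda^2V$ with $\so(V)$ by
$$(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y.$$

Let $M$ be simply connected, Riemannian or Lorentzian, with holonomy algebra $\g\subset\so(V)$. By the de Rham--Wu theorem \cite{Wu}, there are decompositions
\begin{equation}\label{Wu}
V=V_0\oplus V_1\oplus\cdots\oplus V_r,\qquad \g=\g_1\oplus\cdots\oplus\g_r,\qquad R=R_1+\cdots+R_r.
\end{equation}
The first is orthogonal, $\g$ annihilates $V_0$, and $\g_a\subset\so(V_a)$ is nonzero and preserves no proper nondegenerate subspace. The $V_a$ extend to parallel distributions tangent to local factors of $M$, and $R_a$ is the curvature of the $a$-th factor.

Suppose that $V_a$ is Lorentzian and that $\g_a$ annihilates no null vector. Then either $\g_a=\so(V_a)$, or $\g_a$ is of type 1 or 3; see \cite{BBI,DO,GL}. In the latter cases there is a decomposition $V_a=\Real p\oplus E\oplus\Real q$, with $p,q$ null and orthogonal to $E$ and $g(p,q)=1$, such that $\g_a$ contains $p\wedge E$ and an element $p\wedge q+A$ with $A\in\so(E)$.

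The next lemma extends to all tensors the argument used for types 1 and 3 in \cite{Gal}.

\begin{Lem}\label{LemTypes}
For such $\g_a$, a tensor on $V$ annihilated by $\g_a$ is annihilated by $\so(V_a)$.
\end{Lem}

\begin{proof}
We may assume that $\g_a$ is of type 1 or 3. On tensors, $p\wedge q$ and $A$ are commuting semisimple operators, with real and imaginary eigenvalues respectively. So a tensor $T$ annihilated by their sum is annihilated by $p\wedge q$. For $0\ne e\in E$, the elements $p\wedge e$, $p\wedge q$, $q\wedge e$ span a copy of $\mathfrak{sl}(2,\Real)$, and $T$ is an extremal vector of weight zero for it. Hence $(q\wedge e)\cdot T=0$. Finally, $p\wedge E$ and $q\wedge E$ generate $\so(V_a)$.
\end{proof}

Let $\dim V\geq4$, and let $w(R)$ denote the Weyl part of an algebraic curvature tensor $R$. Then $w(R)=0$ exactly when $R(Y,Y')=PY\wedge Y'+Y\wedge PY'$ for a self-adjoint $P$. Write $C_Z$ for the tensor given by $PY=g(Z,Y)Z-\frac12g(Z,Z)Y$.

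\begin{Lem}\label{LemC}
If $Z\neq0$, $w(R)=0$ and $R(Z,\cdot)=0$, then $R$ is a multiple of $C_Z$.
\end{Lem}

\begin{proof}
We have $PZ\wedge Y+Z\wedge PY=0$ for all $Y$. Exterior multiplication by $Z$ gives $PZ=\nu Z$ for some $\nu$. Then $P+\nu$ is self-adjoint with image in $\Real Z$, so $(P+\nu)Y=c\,g(Z,Y)Z$ for some $c$. Putting $Y=Z$ gives $2\nu=c\,g(Z,Z)$.
\end{proof}

\section{Polynomial tensor fields}

Consider a vector bundle obtained from $TM$ by tensor operations and by passing to parallel subbundles and quotients. We call its section $S$ \emph{polynomial} if $\nabla^{d+1}S=0$ for some $d\geq0$. The least such $d$ is the \emph{degree} of $S$, with the convention $\deg0=-\infty$. The following facts will be used without comment.
\begin{itemize}
\item Tensor products of polynomial fields are polynomial, and $S$ is polynomial if and only if $\nabla S$ is.
\item A parallel bundle map does not increase the degree, and an injective one preserves it.
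\item By the Ricci identity, the 2-form $(Y,Z)\mapsto R(Y,Z)\cdot S$ has degree at most $\deg S-2$.
\item Along a geodesic, the components of $S$ in a parallel frame are polynomials in the affine parameter.
\item A nonzero polynomial field is nonzero on a dense open set. Indeed, $(S,\nabla S,\dots,\nabla^dS)$ solves a homogeneous linear ODE along every curve.
\end{itemize}

\section{Proof of Theorem \ref{ThNull}}\label{secNull}

The theorem is contained in the following proposition, whose Riemannian case \cite{Tanno} will also be needed.

\begin{Prop}\label{PropNull}
Let $M$ be simply connected, and either Riemannian or Lorentzian without nonzero parallel null vector fields. Let $\Phi(R)$ be one of $R$, $\Ric$, $W$. If $\Phi(R)$ is polynomial, then it is parallel. If $W$ is polynomial, then $W=0$ or $\nabla R=0$.
\end{Prop}

\begin{proof}
In \eqref{Wu}, replace the Lorentzian summand $\g_a$, if there is one, by $\so(V_a)$, and call the resulting algebra $\hat\g$. It acts completely reducibly on tensors. By Lemma~\ref{LemTypes}, it annihilates the value of every parallel tensor field.

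Put $\Psi_a=\Phi(R_a)$. This field and all its derivatives are parallel along $V_b$ for $b\ne a$, and $\nabla_Y\Psi_a=\nabla_{\pr_aY}\Phi(R)$. So $\Psi_a$ is polynomial. Suppose that its degree is $d\geq1$, and let $S=\nabla^{d-1}\Psi_a$. Then $\nabla S$ is parallel, and $Y\mapsto\nabla_YS$ is a nonzero $\hat\g$-equivariant map from $V_a$ to a space of tensors. It is injective on some irreducible submodule $V'\subset V_a$. Choose an equivariant left inverse $Q$ with values in $V'$ and extend it to a parallel bundle map. Then $X=Q(S)$ is a section of $V'$, and $\nabla X$ is a parallel projection onto $V'$. In particular $R(\cdot,\cdot)X=0$, and so $R(X,\cdot)=0$.

If $V'\neq V_a$, then $V_a$ is a Lorentzian plane. Since $X\neq0$ on a dense set, we get $R_a=0$, a contradiction.

Hence $\nabla X=\pr_a$. Differentiating $R(X,\cdot)=0$ and using the second Bianchi identity, we get $\nabla_XR_a=-2R_a$. Along the geodesic $\gamma$ with $\dot\gamma(0)=X_x$ we have $X=(1+t)\dot\gamma$, so
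$$(1+t)\nabla_t\Psi_a=-2\Psi_a.$$
This equation has no nonzero polynomial solutions. As $x$ is arbitrary, $\Psi_a=0$, again a contradiction. Thus all $\Psi_a$ are parallel.

Now let $\Phi=w$. If $V=V_a$ for some $a\geq1$, then $W$ is $\so(V)$-invariant, so $W=0$. Otherwise, for each $a\geq 1$ choose a non-null $Z\in V_a^\perp$. Lemma~\ref{LemC} gives $\nabla_YR_a=c(Y)C_Z$ with $c(Z)=0$. On $Z^\perp$, which has dimension at least three, $C_Z$ is a nonzero tensor of constant curvature. The second Bianchi identity then gives $c=0$, as in Schur's lemma. So $\nabla R=0$.
\end{proof}

\section{Polynomial fields on the screen bundle}\label{secScreen}

In this section $M$ is a simply connected Lorentzian manifold of dimension $n+2$ with a nonzero parallel null vector field $p=\grad u$. By $q$ we denote any vector with $du(q)=1$.

The \emph{screen bundle} $\E=p^\perp/\Real p$ has a positive definite metric $\langle\cdot,\cdot\rangle$ and a metric connection, whose curvature we denote by $F$. A vector in $p^\perp$ and its class in $\E$ are denoted by the same letter. We have $R(p,\cdot)=0$.

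A field $S$ is called \emph{basic} if $\nabla_pS=0$. The tensor $R$ is basic, and the covariant derivative of a basic field is basic. A \emph{screen field} is a basic section of a tensor power of $\E$; this includes basic functions. For a screen field $\sigma$, the restriction of $\nabla\sigma$ to $p^\perp$ is again a screen field, denoted by $D\sigma$.

The local quotients $\Sigma$ of the level sets of $u$ by the flow of $p$ are Riemannian manifolds with tangent bundle $\E$ and Levi-Civita connection $D$. A polynomial screen field is polynomial on each $\Sigma$.

For an endomorphism $S$ of $\E$, put
$$T_S(Z,Z')=p\wedge S\big(du(Z')Z-du(Z)Z'\big).$$
This is an algebraic curvature tensor if and only if $S$ is symmetric, and then its Ricci tensor is $-(\tr S)(du)^2$. Note that $T_{\id}=-C_p$.

\begin{Lem}\label{LemInv}
Every polynomial screen field $\sigma$ satisfies $F\cdot\sigma=0$.
\end{Lem}

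\begin{proof}
We begin with an algebraic remark. Let $E$ be a Euclidean space, let $U$ be $E$ or $\Lambda^2E$, and let $A:U\to\so(E)$ be linear. For a tensor $\sigma$ on $E$ put $\Theta(\xi)=A(\xi)\cdot\sigma$. If all $A(\xi)$ annihilate the tensor $\Theta$, then $\Theta=0$. Indeed, take an orthonormal basis $\xi_i$ of $U$ and put $A_i=A(\xi_i)$. Then $A_i\cdot(\Theta(\xi_i))=\Theta(A_i\xi_i)$, and
$$\sum_i|\Theta(\xi_i)|^2=-\sum_i\big\langle\sigma,A_i\cdot(\Theta(\xi_i))\big\rangle
=-\Big\langle\sigma,A\Big(\sum_iA_i\xi_i\Big)\cdot\sigma\Big\rangle=0,$$
because the values of $A$ are skew-symmetric.

We now use induction on $\deg\sigma$, for all tensor powers of $\E$ at once. For parallel $\sigma$ the claim is clear. The 2-form $\Theta=F\cdot\sigma$ is basic, has degree at most $\deg\sigma-2$, and satisfies $\Theta(p,\cdot)=0$. Its restriction $\Theta_0$ to $\Lambda^2\E$ is a polynomial screen field of smaller degree than $\sigma$, so $F\cdot\Theta_0=0$. The remark, with $A=F|_{\Lambda^2\E}$, gives $\Theta_0=0$.

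Hence $\Theta=du\wedge\Theta_1$, where $\Theta_1(\xi)=F(q,\xi)\cdot\sigma$ is again a polynomial screen field of smaller degree. So $F\cdot\Theta_1=0$, and the remark with $A=F(q,\cdot)$ gives $\Theta_1=0$.
\end{proof}

\begin{Lem}\label{LemU}
A polynomial screen field $\sigma$ with $D\sigma=0$ has the form $\sum_ju^j\sigma_j$ with parallel $\sigma_j$.
\end{Lem}

\begin{proof}
We have $\nabla\sigma=du\otimes\dot\sigma$, where $\dot\sigma$ is a polynomial screen field of smaller degree. Lemma~\ref{LemInv} and the Ricci identity give $du\wedge\nabla\dot\sigma=0$, that is, $D\dot\sigma=0$. By induction $\dot\sigma=\sum u^j\sigma'_j$ with parallel $\sigma'_j$. Then $\sigma-\sum u^{j+1}\sigma'_j/(j+1)$ is parallel.
\end{proof}

A screen vector field $Y$ acts on basic functions by $Y\phi=\langle Y,D\phi\rangle$.

\begin{Lem}\label{LemNil}
Let $Y$ be a polynomial screen vector field such that $DY$ is symmetric. Suppose that every basic polynomial function is annihilated by some power of $Y$. Then $DY=0$.
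\end{Lem}

\begin{proof}
Fix $x\in M$. To a polynomial screen field $\sigma$ assign the tensor-valued polynomial
$$\hat\sigma(\xi)=\sum_j\frac1{j!}(D^j\sigma)_x(\xi,\dots,\xi),\qquad\xi\in\E_x.$$
This assignment respects products and contractions. By Lemma~\ref{LemInv}, applied to all $D^j\sigma$, these tensors are symmetric in the arguments of differentiation. So the assignment takes $D$ to the ordinary derivative. Thus $\hat Y=\grad\psi$ for a polynomial $\psi$ on $\E_x$, and $\hat Y^j|\hat Y|^2=0$ for some $j$.

Suppose that $(DY)_x\neq0$. Then $\psi$ has degree $l\geq2$. Let $\bar\psi$ be its leading homogeneous part and put $\bar Y=\grad\bar\psi$. Comparing the terms of highest degree, we get $\bar Y^j|\bar Y|^2=0$.

Let $e$ be a point of the unit sphere where $|\bar\psi|$ is maximal. Then $\bar Y(te)=ct^{l-1}e$ with $c\neq0$. Restricting to the line $\Real e$, we obtain $(t^{l-1}\partial_t)^jt^{2l-2}=0$, which is false.
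\end{proof}

\begin{Lem}\label{LemLin}
Let $\chi$ be a basic polynomial function with $D^2\chi=0$, and let $X=\grad\chi$. Then $\nabla_XR=0$.
\end{Lem}

\begin{proof}
Let $\xi\in\E_x$ satisfy $F(\cdot,\cdot)\xi=0$. Then $R(\cdot,\cdot)\xi=\Theta\, p$ for a 2-form $\Theta$ with $\Theta(p,\cdot)=0$, and the first Bianchi identity gives $\Theta\wedge du=0$. By pair symmetry, there is a unique $B\xi\in\E_x$ such that
\begin{equation}\label{B}
R(\xi,Z)=du(Z)\,p\wedge B\xi\qquad\text{for all }Z.
\end{equation}
If $\eta$ is another such vector, then $\langle B\xi,\eta\rangle=g(R(\xi,q)\eta,q)=\langle\xi,B\eta\rangle$.

Let $\phi$ be a basic polynomial function. By Lemma~\ref{LemInv}, the field $BD\phi$ is defined. Since it carries the same information as $R(\cdot,\cdot)\grad\phi$, it is a polynomial screen field of degree at most $\deg\phi-3$.

By Lemma~\ref{LemU}, $D\chi=\sum u^j\tau_j$ with parallel $\tau_j$. Put $Y=BD\chi$. Then
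$$Y\phi=\sum_ju^jL_j\phi,\qquad L_j\phi=\langle\tau_j,BD\phi\rangle.$$
Each $L_j$ lowers the degree by at least three, and $Yu=0$. Hence a power of $Y$ annihilates $\phi$.

The class of $\nabla_ZX$ in $\E$ is $du(Z)\sum ju^{j-1}\tau_j$. By \eqref{B}, the expression $R(\nabla_ZX,Z')$ is therefore symmetric in $Z$ and $Z'$. Differentiating $R(X,Z')=du(Z')\,p\wedge Y$ gives
$$(\nabla_ZR)(X,Z')=du(Z')\,p\wedge\nabla_ZY-R(\nabla_ZX,Z').$$
The second Bianchi identity now yields
$$(\nabla_XR)(Z,Z')=(\nabla_ZR)(X,Z')-(\nabla_{Z'}R)(X,Z)=T_{DY}(Z,Z').$$
So $DY$ is symmetric, and Lemma~\ref{LemNil} gives $DY=0$.
\end{proof}

\section{A splitting result}

We keep the assumptions of Section~\ref{secScreen}. The Ricci operator takes values in $p^\perp$. Let $\theta(Z)$ be the class of $\Ric(Z)$ in $\E$. Then $\theta$ is a basic $\E$-valued 1-form, and
$$\theta(Z)=\sum_iF(Z,e_i)e_i$$
for an orthonormal basis $e_i$ of $\E$.

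\begin{Prop}\label{PropSplit}
Suppose that $\theta$ is polynomial. Then $TM$ is an orthogonal sum of two parallel distributions, tangent to local factors $M'$ and $N$, with the following properties. The factor $N$ is a point or a product of Riemannian Einstein manifolds with nonzero Einstein constants. The field $p$ is tangent to $M'$, and the Ricci tensor of $M'$ is $\kappa(du)^2$ for a function $\kappa$.
\end{Prop}

The main point is to exclude metrics such as $2dvdu+K(u)^{-1}h$, where $h$ is Einstein with nonzero constant and $K$ is a nonconstant polynomial.

\begin{proof}
Write $\E$ as an orthogonal sum of irreducible parallel subbundles $\E_a$. Let $\xi,\eta\in\E_a$ and $Y\in\E_a^\perp$. Since $F$ preserves $\E_a$, pair symmetry and the first Bianchi identity give
\begin{equation}\label{mixed}
R(Y,\xi)=0,\qquad R(\xi,\eta)Y=0.
\end{equation}
Let $\theta_a$ be the $\E_a$-component of $\theta$, and from now on let $e_i$ be an orthonormal basis of $\E_a$. Then
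\begin{equation}\label{theta}
\langle\theta_a(Z),\zeta\rangle=-\sum_i\langle e_i,F(Z,e_i)\zeta\rangle,\qquad\zeta\in\E_a.
\end{equation}

The restriction of $\theta$ to $\E$ is the Ricci operator of the manifolds $\Sigma$. By Proposition~\ref{PropNull} it is $D$-parallel. By Lemma~\ref{LemU}, \eqref{mixed} and the irreducibility of $\E_a$,
$$\theta_a|_{p^\perp}=K_a(u)\pr_a$$
for a polynomial $K_a$, where $\pr_a$ is the projection to $\E_a$.

{\bf Case 1.} $K_a=0$. Then $\theta_a=du\otimes\zeta$ for a polynomial screen field $\zeta$. Lemma~\ref{LemInv} and \eqref{theta} with $Z=q$ give $|\zeta|^2=0$. So $\theta_a=0$.

{\bf Case 2.} $K=K_a$ is not identically zero. We show that $K$ is constant and $\theta_a$ is parallel. On the dense open set $M^*=\{K(u)\neq0\}$ put $\pi=\theta_a/K$. Since $\pi|_{p^\perp}=\pr_a$ is parallel,
$$(\nabla_Z\pi)(Z')=\mu(Z)\,du(Z')$$
for an $\E_a$-valued 1-form $\mu$ with $\mu(p)=0$. The identity $K^2\mu\otimes du=K\nabla\theta_a-dK\otimes\theta_a$ shows that $K^2\mu$ extends to a basic polynomial form on $M$.

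\emph{Step 1: $\mu=L\circ\pi$, where $L=\mu|_{\E_a}$.} By \eqref{theta} with $Z=\zeta$, at a point of $M^*$ no nonzero $\zeta\in\E_a$ is annihilated by all $F(\xi,\eta)$ with $\xi,\eta\in\E_a$. In view of Lemma~\ref{LemInv},
\begin{equation}\label{novec}
\text{every polynomial screen vector field with values in $\E_a$ is zero.}
\end{equation}
By the same lemma, $\mu|_\E$ commutes with the $F(\xi,\eta)$, and by \eqref{mixed} these vanish on $\E_a^\perp$. Hence $\mu(\E_a^\perp)=0$. The polynomial form $K^3(\mu-L\circ\pi)$ therefore vanishes on $p^\perp$. It equals $du\otimes\zeta$, and $\zeta=0$ by \eqref{novec}.

\emph{Step 2: $DL=0$ and $L+L^*=(\dot K/K)\id$.} Let $\sigma=K^2L$. By \eqref{novec}, the function $|\sigma|^2$ is constant along $\E_a$. Along a geodesic of $\Sigma$ tangent to $\E_a$, the field $\sigma$ is thus a polynomial curve of constant length, so it is constant. Hence $D_\xi L=0$ for $\xi\in\E_a$.

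For $Y\in\E_a^\perp$ and $\xi\in\E_a$, the Ricci identity and \eqref{mixed} give
$$0=R(Y,\xi)\cdot\pi=\big((\nabla_Y\mu)(\xi)-(\nabla_\xi\mu)(Y)\big)du=(D_YL)\xi\,du.$$
So $DL=0$. By Lemma~\ref{LemU}, $L$ commutes with the holonomy of $\E_a$, and hence $L+L^*$ is scalar.

To find this scalar, evaluate $d^\nabla F=0$ on $(q,e_i,e_j)$, apply the result to $e_j$, pair it with $e_i$ and sum over $i,j$. We get
$$\sum_i\langle(\nabla_q\theta_a)(e_i),e_i\rangle=2\sum_i\langle(\nabla_{e_i}\theta_a)(q),e_i\rangle,$$
that is, $\dot K\operatorname{rank}\E_a=2K\tr L$.

\emph{Step 3: $K$ is constant and $L=0$.} Consider the polynomial $\E_a$-valued 1-forms on $M$ that on $M^*$ equal $s\circ\pi$, where $s$ is a screen field of endomorphisms of $\E_a$ with $Ds=0$. The form $\theta_a$ is one of them. Since $s$ is the restriction of such a form to $\E_a$, Lemma~\ref{LemU} shows that $s$ is a polynomial in $u$ with parallel coefficients.

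Choose a nonzero form of this kind that has the least degree. We have
$$(\nabla_Z(s\pi))(Z')=du(Z)\,\dot s\pi(Z')+du(Z')\,sL\pi(Z).$$
The symmetric part of this tensor is the symmetric product of $du$ and $(\dot s+sL)\pi$. Symmetric multiplication by $du$ is parallel and injective. So $(\dot s+sL)\pi$ extends to a form of the same kind and of smaller degree, and therefore $\dot s=-sL$. By Step 2,
$$\frac{d}{du}|s|^2=-\tr\big(s(L+L^*)s^*\big)=-\frac{\dot K}{K}|s|^2.$$
Thus the product of the nonzero polynomials $K$ and $|s|^2$ is constant, so both are constant. Then $s$ is parallel and $sL=0$. A nonzero parallel endomorphism of the irreducible bundle $\E_a$ is invertible, so $L=0$.

We have shown that $\pi_a=\theta_a/K_a$ is parallel on $M$ whenever $K_a\neq0$. Its adjoint $\pi_a^*:\E_a\to TM$ lifts $\E_a$ isometrically to a parallel subbundle of $p^\perp$. These subbundles are mutually orthogonal, and $\Ric=K_a\id$ on the $a$-th one. Let $TN$ be their sum and let $TM'=TN^\perp$. Then $\theta$ vanishes on $TM'$, so the Ricci operator of $M'$ takes values in $\Real p$.
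\end{proof}

\section{Proof of Theorem \ref{ThW}}\label{secW}

Let $\nabla^kW=0$. We may assume that $M$ is simply connected. If it has no nonzero parallel null vector field, then Proposition~\ref{PropNull} gives (a) or (b). Suppose that it has such a field $p$.

The tensor $R$ lies in the parallel subbundle of algebraic curvature tensors that annihilate $p$. By Lemma~\ref{LemC}, the kernel of $w$ on this subbundle is spanned by $T_{\id}$, which induces zero on $\E$. So $F$ is the image of $W$ under a parallel bundle map. Consequently $F$ and $\theta$ are polynomial, and Proposition~\ref{PropSplit} gives local decompositions $M=M'\times N$ and $\Sigma=\Sigma'\times N$.

The curvature of $\Sigma$ is the restriction of $F$, so $\Sigma$ is locally symmetric by Proposition~\ref{PropNull}. Thus $N$ is locally symmetric. The Riemannian manifold $\Sigma'$ is locally symmetric and Ricci-flat, hence flat.

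It follows that the curvature of the screen bundle $\E'$ of $M'$ is $du\wedge P$, where $P:\E'\to\so(\E')$ is a polynomial screen field. The first Bianchi identity and Lemma~\ref{LemInv} give
$$\langle P(\xi)\eta,\zeta\rangle+\langle P(\eta)\zeta,\xi\rangle+\langle P(\zeta)\xi,\eta\rangle=0,\qquad [P(\xi),P(\eta)]=P(P(\xi)\eta).$$
These equations force $P=0$ (compare \cite{onecomp}). Indeed, the second shows that $\ker P$ and its orthogonal complement $U$ are invariant under all $P(\xi)$. It also shows that $P(\xi)\eta+P(\eta)\xi\in U\cap\ker P=0$ for $\xi,\eta\in U$. So $\langle P(\xi)\eta,\zeta\rangle$ is totally skew on $U$, and by the first equation it vanishes there. For $\eta,\zeta\in\ker P$ it vanishes directly by the first equation.

Thus $\E'$ is flat, which means that $M'$ is a pp-wave \cite{GL}. Locally its metric is
$$2dvdu+\sum_{i=1}^m(dx^i)^2+H(u,x)(du)^2,\qquad p=\partial_v.$$
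The fields $\partial_i=\partial/\partial x^i$ give a parallel frame of $\E'$. The curvature of $M'$ is $T_S$, where $S$ has the matrix $\frac12(\partial_i\partial_jH)$ on $\E'$ and is zero on $TN$. Let $R_N$ be the curvature of $N$. Then
\begin{equation}\label{Wform}
W=w(R_N)+T_A,\qquad A=S-\frac{\tr S}{n}\id_\E,
\end{equation}
and $w(R_N)$ is parallel. Hence the components $A_{ij}$, $i,j\leq m$, and all their $x$-derivatives are basic polynomial functions. These components determine $A$, because $A$ is trace-free and scalar on $TN$.

Suppose that some $A_{ij}$ depends on $x$. Then some iterated $x$-derivative $\chi$ of it, possibly of order zero, satisfies $D^2\chi=0$ and $D\chi=\sum\tau_l(u)\partial_l\neq0$. By Lemma~\ref{LemLin}, the operator $\sum\tau_l(u)\partial_l$ annihilates $S$. It then annihilates $A_{ij}$ and $\chi$ as well. This gives $\sum\tau_l^2=0$, a contradiction. So $DA=0$, and by Lemma~\ref{LemU} and \eqref{Wform}, $A$ is a polynomial in $u$ of degree at most $k-1$.

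Next,
$$0=\sum_j\partial_jA_{ij}=\Big(1-\frac1n\Big)\partial_i\tr S.$$
Since $n\geq2$, the matrix $S$ depends only on $u$, and $H=S_{ij}(u)x^ix^j+b_i(u)x^i+c(u)$. The last two terms are removed by the usual substitution $x\mapsto x+y(u)$, $v\mapsto v-\dot y(u)\cdot x+z(u)$.

If $N$ is a point, we obtain (c) with $f=(\tr S)/n$. Otherwise $A$ acts on $TN$ as $-(\tr S)/n$. Then $S$ itself is a polynomial in $u$ of degree at most $k-1$, and we obtain (d).

Conversely, \eqref{Wform} holds in the cases (c) and (d). Since $du$ and the $p\wedge\partial_i$ are parallel, we have $\nabla^kW=(du)^{\otimes k}\otimes T_{A^{(k)}(u)}=0$. The cases (a) and (b) are obvious. \qed

\section{Proof of Theorem \ref{ThRic}}

The manifolds in the statement clearly satisfy $\nabla^k\Ric=0$. Conversely, let $\nabla^k\Ric=0$ and $\nabla\Ric\neq0$, with $M$ simply connected. By Theorem~\ref{ThNull} there is a parallel null vector field, and Proposition~\ref{PropSplit} applies. We may therefore work on a simply connected local factor $M'$. There $\Ric=\kappa(du)^2$, and $\kappa$ is a basic polynomial function of degree at most $k-1$. By Lemma~\ref{LemU}, it remains to prove that $D\kappa=0$.

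Let $\phi$ be a basic polynomial function. Put $Z=\grad\phi$ and $h=\mathcal L_Zg=2\nabla^2\phi$. The standard formula for the variation of the Ricci tensor reads
$$2(\mathcal L_Z\Ric)_{ab}=\nabla^c\nabla_ah_{bc}+\nabla^c\nabla_bh_{ac}-\nabla^c\nabla_ch_{ab}-\nabla_a\nabla_bh^c{}_c.$$
So $\mathcal L_Z\Ric$ has degree at most $\deg\phi-4$. On the other hand $Zu=0$, whence
$$\mathcal L_Z\Ric=\langle D\kappa,D\phi\rangle(du)^2.$$
Thus the screen vector field $D\kappa$ lowers the degree of every basic polynomial function. Lemma~\ref{LemNil} gives $D^2\kappa=0$. Lemma~\ref{LemLin} with $\chi=\kappa$ then gives
$$0=\nabla_{\grad\kappa}\Ric=|D\kappa|^2(du)^2.\qquad\qed$$

\section{Proof of Theorem \ref{ThComp}}

Let $M$ be compact, and let $\Psi$, equal to $W$ or $\Ric$, be polynomial but not parallel. On the universal cover, Theorem~\ref{ThNull} gives a parallel null vector field $p=\grad u$, and Proposition~\ref{PropSplit} gives the splitting $TM'\oplus TN$. The deck transformations preserve this splitting, since $TN$ is the image of the square of the Ricci operator.

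So they preserve the part of $\Psi$ that comes from the curvature of $M'$. By the two preceding sections and Lemma~\ref{LemU}, this part is $T_{A(u)}$ or $\kappa(u)(du)^2$. Here $A$, respectively $\kappa$, is a polynomial in $u$ with parallel coefficients, of some degree $d\geq1$. The remaining part of $\Psi$ is parallel.

The tensor $\nabla\Psi$ is nonzero and divisible by $du$, so it determines the line $\Real p$. Hence every deck transformation replaces $u$ by $\alpha u+\beta$ with constants $\alpha,\beta$. The polynomial $\phi=|A|^2$, respectively $\phi=\kappa^2$, has degree $2d$ and satisfies
$$\alpha^4\phi(\alpha u+\beta)=\phi(u).$$
Comparing leading coefficients gives $\alpha=\pm1$. The map $u\mapsto\alpha u+\beta$ permutes the complex roots of $\phi$, so it fixes their mean $u_0$. Therefore $(u-u_0)^2$ descends to $M$. Its maximum is positive, and at a maximum point its differential $2(u-u_0)du$ is nonzero. This is a contradiction. \qed

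\medskip
{\bf Conclusion.} The equation $\nabla^kW=0$ is now solved locally in Lorentzian signature, and for $k=1$ the argument gives another proof of the Lorentzian case of \cite{DR09}. Theorem~\ref{ThRic} reduces $\nabla^k\Ric=0$ to the Einstein equation, the equation $\nabla\Ric=0$ and the equation $\Ric=\kappa(u)(du)^2$, whose solutions we do not attempt to list. Positivity of the screen metric is essential in Lemmas~\ref{LemInv} and~\ref{LemNil}, so the proofs do not extend to metrics of index two or more.

\end{document}
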